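\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}

\begin{document}

\begin{center}\large\bf Mori fibre spaces birational to quartic three-folds\\
with double points of rank 3
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We find all Mori fibre spaces birational to a factorial quartic $V\subset\PP^4$ that has any number of points of types $A_1$ and $A_2$, of points of types $A_3$ and $A_4$ whose vertex line is not on $V$, and of certain special double points of rank 3. They are $V$ itself and, for each special point, one Fano hypersurface of degree 9 in $\PP(1,1,1,3,4)$. In particular, there are quartics, all of whose singularities are double points of rank 3, with exactly two and with exactly three Mori models.

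Bibliography: 15 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. The main result.} Let $V=\{F=0\}\subset\PP^4$ be a complex quartic whose singularities are isolated double points of rank at least 3. Each of them is of some type $A_{N-1}$, that is, it has the local equation
$$
xy+z^2+w^N=0,\qquad N\geqslant 2.
$$
If $N\geqslant 3$, the rank is 3 and the tangent cone is singular along a line of $\PP^4$, the {\it vertex line}. We call a singular point {\it mild} if $N=2$, or if $3\leqslant N\leqslant 5$ and the vertex line does not lie on $V$. Points of type $A_2$ are always mild.

Give the homogeneous coordinate $x_i$, $0\leqslant i\leqslant 4$, the weight $i$. A singular point $o$ is {\it special} if no line on $V$ joins it to another singular point and, in suitable coordinates, $o=(1:0:0:0:0)$ and
\begin{equation}\label{special}
F=x_0^2(x_2x_4+x_3^2)+F_7+F_8+\dots+F_{16}.
\end{equation}
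Here $F_j$ is a quartic form of weight $j$, at most linear in $x_0$, and
$$
F_7|_{x_0=0}=x_1^3x_4+\beta x_1^2x_2x_3+\gamma x_1x_2^3,\qquad \gamma(\beta^2+4\gamma)\neq 0.
$$
A special point has rank 3 and type $A_9$, as one sees by giving $x_1,\dots,x_4$ the weights $1,3,5,7$. To it we attach a hypersurface $X_o\subset\PP(1,1,1,3,4)$ of degree 9. In the coordinates $u,t,x_3,x_1,x_0$ its equation is
$$
x_0^2t+\sum_{j\geqslant 7}u^{j-7}F_j(x_0,x_1,ut-x_3^2,x_3,1)=0.
$$
The formula
\begin{equation}\label{map}
(x_0:ux_1:u^2(ut-x_3^2):u^3x_3:u^4)
\end{equation}
defines a birational map $X_o\dashrightarrow V$. We denote its inverse by $\sigma_o$.

{\bf Theorem 0.1.} {\it Let $V$ be a factorial quartic, every singular point of which is mild or special. Then each $X_o$ is a ${\mathbb Q}$-factorial terminal Fano three-fold of Picard number 1, not isomorphic to $V$. If $V'\to S'$ is a Mori fibre space birational to $V$, then $S'$ is a point and $V'$ is isomorphic to $V$ or to one of the $X_o$.}

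So $V$ is not rational, and it is birational neither to a conic bundle nor to a del Pezzo fibration. If there are no special points, $V$ is birationally rigid. The main theorem of \cite{P25} is the case of one point of type $A_2$ lying on 24 distinct lines.

{\bf Theorem 0.2.} (i) {\it A general quartic (\ref{special}) is factorial, has one singular point, and is birational to exactly two Mori fibre spaces, up to isomorphism.}

(ii) {\it There are factorial quartics with two singular points, both special, that are birational to exactly three Mori fibre spaces, up to isomorphism.}\vspace{0.3cm}

{\bf 0.2. Singularities of linear systems.} Let $U$ be $V$ or one of the $X_o$. We will see that $K_U$ generates $\mathop{\rm Cl}U$. Hence a mobile linear system $\Sigma$ on $U$ lies in $|-nK_U|$ for an integer $n=n[\Sigma]\geqslant 1$. An exceptional divisor $E$ over $U$ is a {\it maximal singularity} of $\Sigma$ if $\ord_E\Sigma>n\,a(E)$, where $a(E)$ is the discrepancy. A birational map $\chi$ {\it untwists} $\Sigma$ if $n[\chi_*\Sigma]<n[\Sigma]$.

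For a singular point $p\in V$ let $\tau_p$ be the Galois involution of the projection from $p$. In \S 2 we attach involutions $\tau_C$ to certain lines and conics $C\subset V$.

{\bf Theorem 0.3.} {\it Let $V$ be as in Theorem 0.1, and assume that $\Sigma$ has a maximal singularity.}

(i) {\it If $U=V$, then one of the maps $\tau_p$, $\tau_C$, $\sigma_o$ untwists $\Sigma$.}

(ii) {\it If $U=X_o$, then $\sigma_o\tau_o\sigma_o^{-1}$ or $\sigma_o^{-1}$ untwists $\Sigma$.}\vspace{0.3cm}

{\bf 0.3. The structure of the paper.} In \S 1 we describe $X_o$, deduce Theorem 0.1 from Theorem 0.3 and prepare the tools. Part (i) of Theorem 0.3 is proved in \S 2 (curves) and \S 3 (points). Part (ii) is proved in \S 4; its main step is a local inequality at a $cE_7$ point of $X_o$, which needs no classification of divisorial contractions to that point. Theorem 0.2 is proved in \S 5.\vspace{0.3cm}

{\bf 0.4. Earlier work and remaining questions.} Birational rigidity was proved for smooth quartics by Iskovskikh and Manin \cite{IM}, for general quartics with a node by Pukhlikov \cite{P89}, and for factorial nodal quartics by Mella \cite{Me}, with complements by Shramov \cite{Sh}. Pukhlikov then treated general quartics with a point $A_2$ in \cite{P25}, and general quartics with a point $A_3$, or with two points $A_1$ and $A_2$, in \cite{P25b}.

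These results are cases of a conjecture of Corti and Mella \cite{CM}, restated in \cite{AK} and \cite[Conjecture 66]{DO}: a factorial quartic with isolated double points of rank at least 3 is birationally rigid. Special points violate that conclusion, and our purpose is to determine what replaces it. The quartics (\ref{special}) form a family of codimension 12. The pattern for Theorem 0.1 is the theorem of \cite{CM} that a general quartic with a double point of rank 2 has exactly two Mori models. Other links from quartics with points of rank at most 2 were constructed in \cite{AK}, and (\ref{map}) comes from the same kind of two-ray game.

The statement one would like to have is that {\it every} factorial quartic with isolated double points of rank at least 3 has finitely many Mori models, all of them Fano. We do not prove this: points that are neither mild nor special are not treated here.

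\section{The second model and the untwisting}

In this section we show that $X_o$ is a Mori fibre space and reduce Theorem 0.1 to Theorem 0.3. We then state two general tools.\vspace{0.3cm}

{\bf 1.1. The hypersurface $X=X_o$.} The map (\ref{map}) identifies $X\setminus\{u=0\}$ with $V\setminus\{x_4=0\}$. The surface $E_o=\{u=0\}$ has the equation
$$
x_0^2t+x_0(cx_1x_3^2+c'x_3^5)+x_1(x_1^2-\beta x_1x_3^3-\gamma x_3^6)=0
$$
and is irreducible. Since $\gamma(\beta^2+4\gamma)\neq 0$, it is quasi-smooth outside the point $P$ where only $t$ is non-zero. So $X$ has just two singular points on $E_o$.

The first is the point $P_0$ where only $x_0$ is non-zero. It is of type $\frac14(1,1,3)$, with local coordinates $u,x_3,x_1$. The second is $P$. Put $t=1$, $x_3=0$ and give $x_0,x_1,u$ the weights $9,6,4$. The lowest part of the equation is then $x_0^2+x_1^3+\gamma x_1u^3$, a singularity $E_7$. So $P$ is an isolated compound Du Val point, and $X$ is terminal.

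As $V$ is factorial, $\mathop{\rm Cl}V={\mathbb Z}H$, where $H$ is the hyperplane class. Hence $V\setminus\{x_4=0\}$ has trivial class group, and $\mathop{\rm Cl}X$ is generated by $E_o\sim -K_X$. We have $-K_X^3=\frac34$, so $X\not\cong V$.

By (\ref{map}), $\ord_{E_o}(x_i/x_0)=i$ for the coordinates of $\PP^4$, and for a mobile system $\Sigma$ on $V$
\begin{equation}\label{degree}
n[(\sigma_o)_*\Sigma]=4n[\Sigma]-\ord_{E_o}\Sigma.
\end{equation}

{\bf 1.2. Proof of Theorem 0.1.} Let $\chi\colon V\dashrightarrow V'$ be a birational map to a Mori fibre space $\pi\colon V'\to S'$. Fix a very ample system $|-mK_{V'}+\pi^*A|$ with $A$ ample, and take its strict transform on $V$. By Theorem 0.3, finitely many untwistings turn it into a system without maximal singularities on $U=V$ or $U=X_o$. By the Noether--Fano theorem \cite[Theorem 4.2]{Co}, the resulting map $U\dashrightarrow V'$ is an isomorphism. Q.E.D.

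The same argument shows that $\mathop{\rm Bir}V$ is generated by $\mathop{\rm Aut}V$ and the involutions $\tau_p$, $\tau_C$.\vspace{0.3cm}

{\bf 1.3. Double covers.} Let $Y\to U$ be a projective birational morphism with $Y$ normal and with one exceptional prime divisor $E$, such that $-E$ is relatively ample. Put $B=-K_Y$. Assume that sections of multiples of $B$ define a morphism $\varphi$ of degree 2 from $Y$ onto a weighted projective space. Let $\tau$ be its Galois involution.

{\bf Lemma 1.1.} {\it If $E$ is a maximal singularity of $\Sigma$, then $\tau$ untwists $\Sigma$.}

{\bf Proof.} We have $\Sigma_Y\sim_{\mathbb Q}nB-bE$ with $b>0$. A curve contracted by $\varphi$ is $B$-trivial. So it is not contracted to $U$, it meets $E$ positively, and it lies in the base locus of $\Sigma_Y$. Thus $\varphi$ contracts no divisor. Therefore $\tau$ is an isomorphism in codimension 1, and $E+\tau E\sim_{\mathbb Q}cB$ with $c>0$. Now $\tau_*\Sigma_Y\sim_{\mathbb Q}(n-bc)B+bE$. Q.E.D.

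The lemma applies to the blow up of a singular point $p\in V$, with $\tau=\tau_p$. It also applies to the blow up of $P_0\in X$ with the weights $\frac14(1,1,3)$, with $\varphi=(u:t:x_3:x_1)$ and $\tau=\sigma_o\tau_o\sigma_o^{-1}$.\vspace{0.3cm}

{\bf 1.4. Extractions from a double point.} Kawakita \cite{Kk} proved that every divisorial contraction to a point $A_{N-1}$ is, in suitable coordinates with the equation $xy+z^2+w^N=0$, a weighted blow up. The weights of $(x,y,z,w)$ are
\begin{equation}\label{list}
(s,2a-s,a,1),\ \ s\leqslant a\leqslant N/2,\ \gcd(s,a)=1,\quad\mbox{or}\quad (1,5,3,2),\ \ N=3.
\end{equation}
In the first case the exceptional divisor $E$ has discrepancy $a$ and $E^3=\frac{2}{s(2a-s)}$. In the second, $a=4$ and $E^3=\frac15$.

{\bf Lemma 1.2.} {\it Let ${\mathfrak a}$ be an ideal at a point $p$ of type $A_{N-1}$, and let $n\geqslant 1$. If $\ord_{E'}{\mathfrak a}>n\,a(E')$ for some divisor $E'$ with centre $p$, then this also holds for one of the divisors (\ref{list}), in suitable formal coordinates.}

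{\bf Proof.} After adding a high power of the maximal ideal, we may assume that ${\mathfrak a}$ vanishes only at $p$. The claim then depends only on the completed local ring. So we may work on the factorial hypersurface $xy+z^2+w^N+w^{N+1}=0$. There, by \cite[Proposition 2.10]{Co}, the canonical threshold of ${\mathfrak a}$ is computed by the exceptional divisor of a divisorial contraction. Q.E.D.

Let $E$ be a divisor (\ref{list}) with $\nu=\ord_E\Sigma>an$. A valuation whose values on $x,y,z,w$ are at least $c$ times the weights has value at least $c\nu$ on $\Sigma$.

For a curve $\Gamma$ we write $E\cdot\Gamma$ for the intersection of $E$ with its strict transform. A branch contributes the least of the four ratios (order of a coordinate)/(its weight), so $E\cdot\Gamma\leqslant\mult_p\Gamma$. On $V$, if a linear form of order at least $j$ along $E$ does not vanish on $\Gamma$, then $j\,E\cdot\Gamma\leqslant\deg\Gamma$.

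Let $Z$ be the intersection cycle of two general members of $\Sigma$. Since $E$ is negative on the curves it contains,
\begin{equation}\label{two}
\mult_pZ\geqslant E\cdot Z\geqslant\nu^2E^3>a^2E^3n^2\geqslant 2n^2.
\end{equation}
This is a form of the $2n^2$-inequality of \cite{KOPP}.

\section{Maximal curves}

Let $\Sigma\subset|nH|$ be a mobile system on $V$. If a curve $C$ is the centre of a maximal singularity, then $\mu=\mult_C\Sigma>n$. Since $\deg Z=4n^2$, we get $d=\deg C\leqslant 3$. In this section we untwist $\Sigma$ whenever such a curve exists.

The outline, including the use of a quadric cone for the twisted cubic, is Mella's \cite{Me}. His list of centres consists of lines. Our argument also leaves certain conics, which we untwist, so we give the whole proof. Intersection numbers on normal surfaces are Mumford's.\vspace{0.3cm}

{\bf 2.1. Smooth curves.} Let $C\subset V$ be a smooth rational curve of degree $d\leqslant 3$. For $p\in C$ let $\kappa_p$ be the order of vanishing at $p$ of $dF$ along $C$, and put $\kappa=\sum\kappa_p\leqslant 3d$. Choose a local parameter $v$ on $C$ and local generators $u_1,u_2,u_3$ of its ideal in $\PP^4$, with $du_3$ proportional to $dF$ along $C$. Up to a unit,
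$$
F=v^{\kappa_p}u_3+Q(u_1,u_2,u_3;v)+O(u^3),
$$
where $Q$ is quadratic in $u$. At a singular point $Q(u_1,u_2,0;0)\neq 0$, because the rank is at least 3. This has two consequences.

(a) Give $u_1,u_2,u_3$ the weights $1,1,2$. The initial form of $F$ is irreducible, so these weights define the valuation $\mult_C$. The weighted blow up of $C$ is therefore a morphism $Y\to V$ as in Subsection 1.3. A function with $\mult_C\geqslant\mu$ lies in the ideal $(u_3)+(u_1,u_2)^\mu$.

(b) Let $S_C\in|jH|$ be a general surface containing $C$, where $j=1$ for a line and $j=2$ otherwise. At $p$ it has a point $A_{2\kappa_p-1}$, and $C$ meets the middle curve of the resolution (compare Tziolas's lemma in \cite{Me}). Hence on $S_C$
$$
H^2=4j,\qquad H\cdot C=d,\qquad C^2=-2-(j-1)d+\kappa/2.
$$

Assume that $\mu>n$. The class $D=nH-\mu C$ is nef on $S_C$. If a hyperplane section is singular along $C$, then $\kappa=3d$ and $H-2C$ is effective. But $D\cdot(H-2C)$ equals $2n-2\mu$, $4n-4\mu$, $2n-4\mu$ for $d=1,2,3$. So {\it no hyperplane section is singular along $C$}.\vspace{0.3cm}

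{\bf 2.2. Lines.} The last remark excludes $\kappa=3$. If $\kappa=0$, then $D^2=4n^2-2n\mu-2\mu^2<0$, which is impossible.

Let $\kappa=2$. Then $dF$ is proportional along $C$ to $x_0\,dl_0+x_1\,dl_1$, where $x_0,x_1$ are coordinates on $C$ and $l_0,l_1,l_2$ are independent linear forms vanishing on $C$. By (a), $(l_0:l_1:l_2:x_0l_0+x_1l_1)$ is a morphism $Y\to\PP(1,1,1,2)$. Its general fibre is the residual intersection of $V$ with a line tangent to $V$ at a point of $C$, so it has degree 2. By Lemma 1.1 its involution $\tau_C$ untwists $\Sigma$.

Let $\kappa=1$. The residual cubics in the planes through $C$ pass through the singular point on $C$. As in \cite{P89}, let $\tau_C$ be the inversion on these cubics, with that point as the origin. On the minimal resolution of $S_C$ the exceptional curve $e$ is a section of the elliptic pencil $\Gamma=H-C-e$. The mobile part of $\Sigma$ there has class $n\Gamma+(n-\mu)C+be$ for some $b$.

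A fibre component disjoint from $e$ would meet this class negatively, so all fibres are irreducible. Hence $C+\tau_CC\sim 4e+c\Gamma$, and intersecting with $e$ gives $c=10$. Since $\Gamma,C,e$ are linearly independent, $n[(\tau_C)_*\Sigma]=n+10(n-\mu)<n$.\vspace{0.3cm}

{\bf 2.3. Twisted cubics.} Let $C$ span the hyperplane $\{h=0\}$, and write $F=G+hA$ with $G$ a form on this hyperplane. If $\kappa\leqslant 6$, then $D^2\leqslant 8n^2-6n\mu-2\mu^2<0$. By Subsection 2.1, $dG$ is a non-zero section of ${\cal N}^*_{C/\PP^3}(4)\cong{\cal O}_{\PP^1}(7)^{\oplus 2}$. So $\kappa=7$, the section $dG$ has constant direction, and $A|_C$ vanishes on its divisor of zeros.

Each quadric cone containing $C$ also defines a constant direction. Two such cones cannot be tangent along $C$, so all directions occur. Let $\{q=0\}$ be the cone tangent to $\{G=0\}$ along $C$. The divisor $2C$ is cut out on it by a cubic $c$, non-singular at the vertex. Thus $G=qq'+cl$. For a general linear form $l'$ we have
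$$
G=q(q'-ll')+l(c+ql').
$$
Let $W=\{h=c+ql'=0\}$ and $\Gamma=W\cap\{q'=ll'\}\subset V$. The sextic $\Gamma$ has no component independent of $l'$. A singular point of $W$ on $\Gamma\cap C$ would be one of the zeros of $dG$, whereas $W$ is non-singular at any prescribed point of $C$. So $W$ is non-singular along $\Gamma\cap C$, and $(\Gamma\cdot C)_W=6$.

At each point of $\Gamma\cap C$ we can take $u_3=c+ql'+h\psi$ for a suitable regular function $\psi$. It vanishes on $W$. Now (a) gives $6n=\Sigma\cdot\Gamma\geqslant 6\mu$, a contradiction.\vspace{0.3cm}

{\bf 2.4. Plane sections.} Let $\Pi$ be a plane; it does not lie on the factorial quartic $V$. Let $S$ be the section of $V$ by a general hyperplane containing $\Pi$. By Bertini's theorem, $S$ is singular only at the singular points of $V$ in $\Pi$ and at moving points of the multiple components of $V\cap\Pi$.

{\bf Lemma 2.1.} {\it For distinct components $R,R'$ of $V\cap\Pi$ and any point $p$,}
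$$
\textstyle\frac12(R\cdot R')_{\Pi,p}\leqslant(R\cdot R')_{S,p}\leqslant(R\cdot R')_{\Pi,p}.
$$

{\bf Proof.} Only singular points of $V$ need attention. There the quadratic part of the equation of $S$ has rank at least 2, so $S$ is given by $\xi\zeta=\omega^k$. For $k=2$ the claim follows by blowing up $p$.

Let $k\geqslant 3$. The quadratic part is then degenerate on $\Pi$, since otherwise it would have rank 3 on a general hyperplane through $\Pi$. So we may assume that $\Pi$ projects isomorphically onto the $(\xi,\omega)$-plane. For a branch $\delta$ of $V\cap\Pi$, let $m$ be its multiplicity and $\alpha=\ord_\delta\xi$. The numbers $\alpha$, counted with the multiplicities of the components, add up to $k$.

Let $\Lambda=\{\xi=\omega=0\}$, so that $\mathop{\rm div}\xi=k\Lambda$. The equation of $\delta$ in $\xi,\omega$ cuts out $\delta+\alpha\Lambda$ on $S$. Therefore
$$
(\delta\cdot\delta')_S=(\delta\cdot\delta')_\Pi-\alpha\alpha'/k.
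$$
Since $(\delta\cdot\delta')_\Pi\geqslant\min(\alpha m',\alpha'm)$, it suffices to show that $\alpha\leqslant km/2$ for every branch.

If this fails, then $m=1$, $\ord_\delta\omega=1$ and $\ord_\delta\zeta=k-\alpha<\alpha$. So the tangent planes of $S$ along $\delta$ tend to $\{\xi=0\}$, a plane in the tangent cone different from $\Pi$. But the limit of the tangent hyperplanes of $V$ along $\delta$ does not depend on $S$. As $S$ varies, these planes sweep out that limit hyperplane, which then lies in the tangent cone of $V$. This contradicts the assumption on the rank. Q.E.D.

Let $S'\to S$ be a projective birational morphism with $S'$ normal. Write the pull back of the plane section as $\Theta+\Delta$, where $\Theta=\sum a_iR_i$ and $\Delta\neq 0$ are effective and have no common component. The next lemma is a variant of one used in \cite[\S 4]{Sh}, which goes back to Cheltsov and Park.

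{\bf Lemma 2.2.} {\it Assume that along every component of $\Delta$ the pull back of $\Sigma$ has a larger coefficient than $n\Delta$. Then the intersection form on the curves $R_i$ is not negative semi-definite.}

{\bf Proof.} Let $D$ be the mobile part. Then $D+\Delta'\equiv\Theta'$, where $\Delta'$ and $\Theta'$ are effective without common components, $\Delta'$ contains all components of $\Delta$, and $\Theta'$ is supported on $\Theta$. If the form is semi-definite, then $0\geqslant\Theta'^2=\Theta'\cdot D+\Theta'\cdot\Delta'\geqslant 0$. So $\Theta'$ is orthogonal to itself, to all $R_i$ and to $\Delta$, and hence to $H$. By the Hodge index theorem $\Theta'\equiv 0$, which is absurd. Q.E.D.

To test semi-definiteness we put $\theta_i=\Theta\cdot R_i=\deg R_i-\Delta\cdot R_i$ and use the identity
\begin{equation}\label{form}
\Big(\sum a_ir_iR_i\Big)^2=\sum a_i\theta_ir_i^2-\sum_{i<j}a_ia_j(R_i\cdot R_j)(r_i-r_j)^2,
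\end{equation}
together with the inequality $br'^2+c(r-r')^2\geqslant\frac{bc}{b+c}r^2$ for $b,c>0$.\vspace{0.3cm}

{\bf 2.5. Plane curves of degree 2 and 3.} Let $C\subset\Pi$ with $d\geqslant 2$ and $\mu>n$. If $C$ has multiplicity 1 in $V\cap\Pi$, take $S'=S$ and $\Delta=C$. Lemma 2.1 gives $\theta_i\leqslant 0$ for all $i$, contrary to Lemma 2.2.

Otherwise $C$ is a conic and $F=q^2+x_3A+x_4A'$, where $\Pi=\{x_3=x_4=0\}$. The surface $S$ has $6-\kappa$ moving nodes on $C$. Blow them up and let $\Delta$ be the sum of the exceptional curves. Then $\Theta=2C$ and $\theta=\kappa-4$, so $\kappa\geqslant 5$. If $\kappa=6$, a hyperplane section is singular along $C$. Hence $\kappa=5$.

Choose coordinates in which $C$ is parametrized as $(r_0^2:r_0r_1:r_1^2)$ and $(A:A')=(r_0:r_1)$ on $C$. By (a),
$$
(x_3:x_4:x_0x_3+x_1x_4:x_1x_3+x_2x_4)
$$
is a morphism $Y\to\PP(1,1,2,2)$. Indeed, locally $u_1=q$, $u_2$ is $x_3$ or $x_4$, $u_3$ is one of the two quadrics, and $F\equiv u_1^2$ modulo $(u_2,u_3)$. On a general $S$ this morphism is the projection from the moving node, so it has degree 2. By Lemma 1.1 its involution $\tau_C$ untwists $\Sigma$.

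\section{Singular points of the quartic}

In this section we complete the proof of Theorem 0.3 (i). By \S 2 we may assume that $\mult_C\Sigma\leqslant n$ for all curves $C$. A non-singular point is not the centre of a maximal singularity, by the $4n^2$-inequality \cite[Chapter 2]{P13}. So some divisor $E$ from (\ref{list}), over a singular point $p$, has $\nu>an$.

If its weights are $(1,1,1,1)$, then $\tau_p$ untwists $\Sigma$. We show that otherwise $p$ is a special point $o$ and $\ord_{E_o}\Sigma>3n$. Then $\sigma_o$ untwists $\Sigma$ by (\ref{degree}).

Let $\bar x,\bar y,\bar z,\bar w$ be the linear parts of $x,y,z,w$ in affine coordinates centred at $p$. Put
$$
T=V\cap\{\bar y=0\},\qquad \Pi=\{\bar y=\bar z=0\}.
$$
Let $q(\bar x,\bar w)$ be the quadratic part of $y|_\Pi$, and let $S$ be as in Subsection 2.4. If $V\cap\Pi$ has a triple point at $p$, it consists of lines through $p$ and one further reduced irreducible curve $R$, with $\mult_pR=\deg R-1$.\vspace{0.3cm}

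{\bf 3.1. The weights $(1,5,3,2)$.} Here $\nu>4n$ and $E\cdot Z>\frac{16}{5}n^2$. The forms $\bar y,\bar z,\bar w$ have order at least 2 along $E$, so the line $L$ they define lies on $V$, and $E\cdot L>\frac45$. If $z$ had order 2 on $L$, then $y$ would have order 3 and $E\cdot L\leqslant\frac35$. So $z$ and $y$ have orders at least 3 and 5 on $L$.

Suppose that $q=0$. A general plane section of $T$ through $p$ then has a cusp, on which $x,y,z,w$ have orders at least $2,5,3,2$. Intersecting it with $\Sigma$ gives $4n\geqslant\nu$, which is false. So $q\neq 0$, and the cubic part $\bar xq+\bar w^3$ of $F|_\Pi$ is not divisible by $\bar w^3$.

The surface $S$ has a point $A_2$ at $p$. Its blow up has two exceptional curves $C_1$ and $C_2$, with coefficients 2 and 1 in the plane section. All branches of $V\cap\Pi$ meet $C_1\setminus C_2$. Blow up the point $L\cap C_1$, and let $g$ be the new curve. Its coefficient $k$ in the plane section is 3 or 4. The orders of $x,y,z,w$ along $g$ are at least $1,5,3,2$, so $\ord_g\Sigma>4n$.

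Assume that $L$ is a reduced component of $V\cap\Pi$. Then $k=4$ exactly when $R$ passes through the point blown up, and in that case $\rho=L\cdot R$ is zero on the new surface. Otherwise $\rho\leqslant 1$ by Lemma 2.1. Thus $L^2=1-k-\rho\geqslant -3$. The mobile part of $\Sigma$ meets $L$ in less than $n-4n+3\mult_L\Sigma\leqslant 0$, a contradiction.

So $L$ is a double component, $k=4$, and $R$ meets $L$ outside $p$. Take $\Delta=4g$. Then $\theta=-4$ for $C_1$, $\theta=0$ for $C_2$ and $\theta=-3$ for $L$. Let $c,l,r$ be the variables in (\ref{form}) for $C_1,L,R$. If $R$ is a conic, then by Lemma 2.1 the form is at most
$$
2r^2-8c^2-2(r-c)^2-6l^2-(r-l)^2\leqslant\Big(2-\frac85-\frac67\Big)r^2\leqslant 0.
$$
If $R$ is a line, there is a second line through $p$, with variable $l_1$. The form is at most
$$
l_1^2+r^2-8c^2-2(l_1-c)^2-6l^2-(r-l)^2-\frac12(r-l_1)^2
$$
$$
\leqslant\frac17r^2-\frac35l_1^2-\frac12(r-l_1)^2\leqslant\Big(\frac17-\frac3{11}\Big)r^2\leqslant 0.
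$$
Both cases contradict Lemma 2.2.\vspace{0.3cm}

{\bf 3.2. The weights $(1,3,2,1)$ at a mild point.} Here $\nu>2n$ and $E^3=\frac23$. If $q=0$, then $\ord_E\bar y\geqslant 3$. The cycle cut out on $T$ by a general member of $\Sigma$ then has degree $4n$ and meets $E$ in at least $2\nu$, which is impossible. So $q\neq 0$, and $F|_\Pi$ has cubic part $\bar xq$.

The initial forms of $\bar y$ and $\bar z$ have weight 2. They could vanish on a common curve of $E$ only inside $\{x=0\}$. In that case $F$ would have order at least 5 on the vertex line, which would then lie on $V$. So there is no such curve.

Let $S'$ be the normalized strict transform of $S$ on the weighted blow up, and let $\Delta=2E|_{S'}$. Then $\Theta$ is the strict transform of $V\cap\Pi$, and $\Theta^2=(H-2E)^3=-\frac43$.

Write $\Theta=R+\sum a_iL_i$. No $L_i$ is the vertex line, so $E\cdot L_i=1$, $\theta_i=-1$ and $j=\sum a_i\leqslant 2$. For $R$ we get $\theta=j-\frac43$. If $j\leqslant 1$, the form (\ref{form}) is negative definite. If $j=2$, then $R$ is a conic tangent to the vertex line, so it meets each $L_i$ outside $p$. The form is at most
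$$
\frac23r^2-\sum a_i\Big(r_i^2+\frac12(r-r_i)^2\Big)\leqslant 0.
$$
This contradicts Lemma 2.2 and completes the case of mild points.\vspace{0.3cm}

{\bf 3.3. A special point: sections through the vertex line.} Now let $p=o$, $N=10$, and use the coordinates (\ref{special}) with $x_0=1$. By (\ref{two}), $a^2E^3<4$. So the weights to consider are
$$
(1,3,2,1),\ (1,5,3,1),\ (2,4,3,1),\ (2,8,5,1),
$$
$$
(3,5,4,1),\ (3,7,5,1),\ (4,6,5,1).
$$
The vertex line $\ell=\{x_2=x_3=x_4=0\}$ lies on $V$, and $dF=x_1^3\,dx_4$ along it. Up to a unit, $dF$ is also $y\,dx+x\,dy+2z\,dz+10w^9dw$. So $x,y,z$ have orders at least 3 on $\ell$, and there are two cases:

\noindent(A) $\bar y$ is not proportional to $x_4$, and $y$ has order 3 on $\ell$;

\noindent(B) $\bar y$ is proportional to $x_4$, and $y,z$ have orders at least $5,4$ on $\ell$.

A general hyperplane section through $\ell$ has a point $A_5$ at $o$. We work on its minimal resolution. The middle exceptional curve $e$ has weights $(3,3,3,1)$ and meets $\ell$ transversally. A general residual plane cubic $\Gamma$ has a flex at $o$ with tangent $\ell$. So it meets $e$ once, and it meets neither $\ell$ nor the other exceptional curves.

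Let $D$ be the mobile part of $\Sigma$, let $\mu=\mult_\ell\Sigma\leqslant n$, and put $b=3n-\ord_e\Sigma$. Then
$$
D\cdot\Gamma=b,\qquad D\cdot\ell=b-2(n-\mu)\leqslant b.
$$
In particular, the multiplicity of $D$ at any point is at most $b$.

Let $o_1\in e$ be the point $y/w^3=z/w^3=0$. It lies on $\ell$ only in case (B). The functions $w$ and $\zeta=z/w^3$ are coordinates at $o_1$. For $0<\lambda\leqslant 2$ let $g_\lambda$ be the monomial valuation giving them the weights 1 and $\lambda$. Its values on $x,y,z,w$ are $3,3+2\lambda,3+\lambda,1$, and
$$
g_\lambda(\Sigma)=3n-b+\mu\,g_\lambda(\ell)+g_\lambda(D).
$$

For $\lambda\leqslant 1$ we have $g_\lambda(D)\leqslant b$, so $g_\lambda(\Sigma)\leqslant(3+\lambda)n$. With $\lambda=1$ and $\lambda=\frac34$ this excludes $(3,5,4,1)$ and $(4,6,5,1)$.

For $(3,7,5,1)$ we have $\ord_e\Sigma\geqslant\frac37\nu>2n$, so $b<n$. If $g_2(\ell)=2$, then $g_2(D)\leqslant D\cdot\ell\leqslant b$. Otherwise $g_2(\ell)\leqslant 1$ and $g_2(D)\leqslant 2b$. In both cases $g_2(\Sigma)\leqslant 5n$, a contradiction. Thus $s\leqslant 2$.\vspace{0.3cm}

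{\bf 3.4. Case (A).} Here $g_1(\Sigma)\leqslant 3n$, which excludes $(1,5,3,1)$ and $(2,4,3,1)$. For $(2,8,5,1)$ the forms $x_2,x_3,x_4$ have order at least 2 along $E$, and $E\cdot\ell\leqslant\frac38$. So $E\cdot Z\leqslant 2n^2$, contrary to (\ref{two}).

There remains $(1,3,2,1)$. As in Subsection 3.2, $q\neq 0$. Since $x_4|_\Pi\neq 0$, equation (\ref{special}) gives $V\cap\Pi=\ell+K$ with
$$
K=\{\bar x(c_1\bar w+c_2\bar x)+\phi_3(\bar x,\bar w)=0\},\qquad(c_1,c_2)\neq 0,\quad\phi_3(0,1)\neq 0.
$$
So $K$ is a nodal cubic with one branch tangent to $\ell$, or a cuspidal cubic with tangent $\ell$, or the union of a conic tangent to $\ell$ and a line through $o$. No line through $o$ contains another singular point of $V$, so $o$ is the only singular point of $S$.

We use the notation from the proof of Lemma 2.1. The gradient of $S$ has order 3 on $\ell$, so $\alpha(\ell)=3$. Hence $\alpha=2$ for a smooth branch of $K$ tangent to $\ell$, $\alpha=1$ for the transversal branch, and $\alpha=3$ for the cusp. Thus $k=6$.

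Let $C_1,\dots,C_5$ be the exceptional curves of the minimal resolution, with $\ord_{C_i}\xi=i$. The curve $C_1$ has coefficient 2 in the plane section, and $x,y,z,w$ have orders at least $1,3,2,1$ along it. So Lemma 2.2 applies with $\Delta=2C_1$. However, $\ell$ meets $C_3$, and the cubic or the conic meets $C_2$. So the components of $\Theta$ are $(-2)$-curves forming a diagram $E_6$ or $E_7$, which is negative definite. This is a contradiction.\vspace{0.3cm}

{\bf 3.5. Case (B).} Now $T=V\cap\{x_4=0\}$, $\Pi=\{x_3=x_4=0\}$ and $q=0$.

Let the weights be $(2,4,3,1)$, and expand $x,y,z$ in $x_1,\dots,x_4$. Their linear parts, their orders on $\ell$ and the equality $q=0$ show the following. The series $x$ has no term $x_1$. The series $z$ has no terms $x_1,x_2,x_1^2$. The series $y$ has no terms $x_1,x_2,x_3,x_1^2,x_1x_2,x_1^3$. So their orders along $E_o$ are at least $2,3,4$ respectively, and $\ord_{E_o}\Sigma\geqslant\nu>3n$, as required.

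In the other three cases $a/s=2+\rho$ with $\rho\in\{0,\frac12,1\}$. Give $x_1,x_2,x_3$ the weights $1,1,2$. The lowest part of the equation of $T$ is the irreducible polynomial
$$
\psi=x_3^2+c_1x_2^2x_3+c_2x_2^4+\gamma x_1x_2^3.
$$
In the chart $x_2\neq 0$ of the weighted blow up of $T$, the functions $x_2$ and $\pi=x_3/x_2^2$ are coordinates along the exceptional curve. On that curve
$$
x_1/x_2=-(\pi^2+c_1\pi+c_2)/\gamma.
$$
The series $z$ contains $x_3$ but not $x_1^2$. So $z/x_2^2$ restricts to a non-constant polynomial in $\pi$; let $\pi_0$ be a root of it.

Let $g$ be the monomial valuation on $T$ giving $x_2$ and $\pi-\pi_0$ the weights 1 and $\rho$. Then $g(x)=1$, $g(w)\geqslant 1$ and $g(z)\geqslant 2+\rho$, so $g(y)\geqslant 3+2\rho$. Therefore $g(\Sigma|_T)\geqslant\nu/s>(2+\rho)n$.

On the other hand, let $f(x_1,x_2,x_3)$ have degree at most $n$ and not vanish on $T$. Since $\deg\psi=4$, we can subtract multiples of the equation of $T$, without raising the degree, until the lowest part of $f$ is not divisible by $\psi$. Let $m\leqslant 2n$ be the weight of that part. Each of its monomials $x_1^ix_2^jx_3^k$ has $k\geqslant m-n$, so
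$$
2i+k\leqslant 2m-3k\leqslant 3n-m.
$$
Hence $f/x_2^m$ restricts to a non-zero polynomial in $\pi$ of degree at most $3n-m$, and
$$
g(f)\leqslant m+\rho(3n-m)\leqslant(2+\rho)n.
$$
This contradiction completes the proof of Theorem 0.3 (i).

\section{Maximal singularities on the second model}

In this section we prove Theorem 0.3 (ii). Let $\Sigma\subset|-nK_X|$ be a mobile system on $X=X_o$. Degrees are taken with respect to $-K_X$, so $\deg Z=\frac34n^2$.

We use Kawamata's lemma \cite{Km}. Let $K$ be the exceptional divisor of the blow up of a terminal point $\frac1r(1,b,r-b)$ with these weights. If $D$ is an effective ${\mathbb Q}$-divisor with $\ord_KD\leqslant\frac1r$, then $\ord_ED\leqslant a(E)$ for every exceptional divisor $E$ whose centre contains that point.\vspace{0.3cm}

{\bf 4.1. Centres other than $P$.} If the centre of a maximal singularity contains $P_0$, then by Kawamata's lemma and Lemma 1.1 the involution $\sigma_o\tau_o\sigma_o^{-1}$ untwists $\Sigma$. A curve not containing $P_0$ has degree at least $1>\frac34$, so it is not a centre.

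Let the centre be a point $p\neq P_0,P$. Let $\Gamma$ be the fibre through $p$ of the projection $(u:t:x_3)$. For an irreducible curve $C\not\subset\Gamma$, a general linear form vanishing at $p$ gives $\mult_pC\leqslant\deg C$. The curve $\Gamma\subset\PP(1,3,4)$ has an affine equation
$$
t_0x_0^2+x_0(c_1x_1+c_2)+x_1^3+c_3x_1^2+c_4x_1+c_5=0.
$$
A component of it is an irreducible plane cubic of degree $\frac34$, or a non-singular curve of degree $\frac12$, or a line $x_1={\rm const}$ of degree $\frac14$.

If $p$ is non-singular, we get $\mult_pZ\leqslant 4\deg Z=3n^2$, contrary to the $4n^2$-inequality. If $p$ is singular, then $u\neq 0$ at $p$, and $p$ is a singular point of $V$. A line $x_1={\rm const}$ through $p$ would be a line on $V$ joining $p$ to $o$, and there is none. Hence $\mult_pZ\leqslant\frac83\deg Z=2n^2$, contrary to (\ref{two}).\vspace{0.3cm}

{\bf 4.2. A weighted blow up of $P$.} Near $P$ put $t=1$ and use the coordinates $x_0,x_1,x_2=u-x_3^2,x_3$. Let $Y\to X$ be the blow up with the weights $7,5,3,1$. Over this chart, $Y$ is the quotient of the hypersurface
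$$
x_0^2+\sum_{j\geqslant 7}(x_2x_4+x_3^2)^{j-7}F_j(x_0,\dots,x_4)=0,\qquad(x_0,x_1,x_2,x_3)\neq 0,
$$
by ${\mathbb C}^*$ acting with the weights $(7,5,3,1,-1)$. The equation has weight 14, and $u$ becomes $x_2x_4+x_3^2$.

The map $(x_0:ux_1:u^2x_2:u^3x_3:u^4x_4)$ identifies the open set $\{ux_3\neq 0\}$ with an open subset of $V$. The exceptional divisor $\{x_4=0\}\subset\PP(7,5,3,1)$ meets $\{x_3=0\}$ in the irreducible curve
$$
\Lambda=\{x_0^2+\gamma x_1x_2^3=0\}.
$$
So this divisor is prime, and it is the transform of $V\cap\{x_4=0\}$. We denote it by $T$. Its discrepancy is 1, and ${\cal O}_T(1)^2=\frac2{15}$.

Let $P_1,P_2\in\Lambda$ be the points where only $x_1$, respectively $x_2$, is non-zero. Both $Y$ and $T$ are non-singular at the other points of $\Lambda$. The monomial $x_1^3x_4$ shows that $P_1$ is of type $\frac15(2,3,1)$, with coordinates $x_0,x_2,x_3$. The monomial $x_1x_2^3$ shows that $P_2$ is of type $\frac13(1,1,2)$, with coordinates $x_0,x_3,x_4$.

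Let the transform of $\Sigma$ on $V$ have degree $n'$ and order $\nu$ along $E_o$. For its general equation $f$, the function $f(x_0,ux_1,\dots,u^4x_4)/u^\nu$ has weight $7n'-2\nu$ and does not vanish on $T$. So $\ord_T\Sigma=7n'-2\nu$. By (\ref{degree}), $n=4n'-\nu$, and therefore
\begin{equation}\label{back}
n'=2n-\ord_T\Sigma.
\end{equation}

{\bf 4.3. The local inequality.}

{\bf Proposition 4.1.} {\it For every function $f$ regular at $P$ and every divisor $E$ with centre $P$,}
$$
\ord_Ef\leqslant a(E)\ord_Tf.
$$

{\bf Proof.} We may assume that $k=\ord_Tf>0$. Let $D$ be the strict transform of $\{f=0\}$. Then $K_Y+\frac1kD$ is the pull back of $K_X+\frac1k\mathop{\rm div}f$. So we must show that $(Y,\frac1kD)$ has no non-canonical centre inside $T$. The curve $D|_T$ is cut out by a form of degree $k$.

At a quotient point we use the weighted B\'ezout inequality: the local intersection number of three divisors is at least $K^3$ times the product of their orders along $K$.

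At $P_1$ we have $K^3=\frac{25}6$, and $\ord_Kx_4\geqslant\frac45$ by the character of $x_4$. The pencil $x_2=\lambda x_3^3$ has order $\frac35$ and no base curve on $T$. Intersecting its general member with $D$ and $T$ gives
$$
\frac{2k}5\geqslant\frac{25}6\cdot\frac45\cdot\frac35\,\ord_KD,\qquad\mbox{so}\quad\ord_KD\leqslant\frac k5.
$$
At $P_2$ we have $K^3=\frac92$. Both $x_4$ and the pencil $x_1=\lambda x_3^5$ have order at least $\frac23$, and the pencil has no base curve on $T$. In the same way
$$
\frac{2k}3\geqslant\frac92\cdot\frac23\cdot\frac23\,\ord_KD,\qquad\mbox{so}\quad\ord_KD\leqslant\frac k3.
$$
By Kawamata's lemma no non-canonical centre contains $P_1$ or $P_2$.

Let $p$ be another point of $\Lambda$. Write $D|_T=j\Lambda+D'$, where $D'$ has degree $k-j$ and does not contain $\Lambda$. Then $\mult_pD\leqslant j+\frac2{15}(k-j)\leqslant k$. So the pair is canonical near $p$.

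Finally, let $p\in T$ be a point with $(x_1,x_2,x_3)=(c_1,c_2,1)$. The pencil
$$
x_1-c_1x_3^5=\lambda x_3^2(x_2-c_2x_3^3)
$$
passes through $p$ and has no base curve on $T$. Its general member meets $D\cap T$ in degree $\frac23k$. If $Y$ is non-singular at $p$, then $\mult_pD\leqslant\frac23k$, and the pair is canonical near $p$.

Otherwise $p$ is a double point of $V$, and the equation of $D$ has order at most $\frac13k$ with respect to the maximal ideal. Every weight in (\ref{list}) is less than $2a$. So the order of $D$ along such a divisor is at most $\frac23ak$, and by Lemma 1.2 the point $p$ is not a non-canonical centre. Q.E.D. for the proposition.

If $P$ is the centre of a maximal singularity, the proposition gives $\ord_T\Sigma>n$. Then $\sigma_o^{-1}$ untwists $\Sigma$ by (\ref{back}). This completes the proof of Theorems 0.3 and 0.1.

\section{Quartics with two and three models}

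In this section we prove Theorem 0.2. We use the following case of Rams's defect formula \cite{Ra}. Let all singular points of a quartic have local equations $xy+z^2+w^{2k}=0$. If cubic forms map onto the direct sum of the algebras ${\cal O}/(x,y,z,w^k)$, then the class group has rank 1. Such a quartic is terminal and Gorenstein, hence factorial.\vspace{0.3cm}

{\bf 5.1. One special point.} The base locus of the quartics (\ref{special}) is the line $\ell$, and $dF=x_1^3dx_4$ along it. So a general one is singular only at $o$.

The algebra above is the quotient of the local ring by the partial derivatives of $F$ and the fifth power of the maximal ideal. In it $x_3=x_4=0$, and $x_2$ is $x_1^3$ times a unit. So the cubics
\begin{equation}\label{cubics}
x_0^3,\quad x_0^2x_1,\quad x_0x_1^2,\quad x_1^3,\quad x_0x_1x_2
\end{equation}
form a basis of it. Hence $V$ is factorial, and (i) follows from Theorem 0.1.\vspace{0.3cm}

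{\bf 5.2. Two special points.} Take
$$
F=x_0^2(x_2x_4+x_3^2)+G_7+G_8+G_9+x_4^2(x_0x_2+x_1^2),
$$
where $G_j$ is a general quartic form of weight $j$. This family is preserved by $x_i\mapsto x_{4-i}$. Its base locus consists of $\ell$ and $\ell'=\{x_0=x_1=x_2=0\}$. So the singular points are $o$ and $o'=(0:0:0:0:1)$.

The line joining them is not on $V$, because of the monomial $x_0^2x_4^2$. A substitution $x_2\mapsto x_2+cx_3+c'x_4$ brings $F$ to the form (\ref{special}). So $o$ is special, and by symmetry so is $o'$. The cubics (\ref{cubics}) vanish in the algebra at $o'$, and symmetrically, so $V$ is factorial. By Theorem 0.1 it remains to show that $X_o\not\cong X_{o'}$.

An isomorphism would match the two points $P$. By Proposition 4.1, $\ord_T$ is the largest divisorial valuation of discrepancy 1 with centre $P$, so the two divisors $T$ would correspond. Up to a scalar, $u$ is the only linear form of order 2 along $T$, so $E_o$ would correspond to $E_{o'}$. The induced self-map of $V$ would then be an isomorphism in codimension 1, hence a projective automorphism exchanging $o$ and $o'$.

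A special point determines a complete flag: the point, its vertex line, the plane $\Pi$, and the hyperplane tangent to $V$ along the vertex line, which touches the tangent cone along $\Pi$. The automorphism would exchange the two flags, so it would have the form $x_i\mapsto\lambda_ix_{4-i}$. After rescaling we may assume that it preserves $F$. Then the seven coefficients of $G_9$ would be determined by $G_7$ and the five numbers $\lambda_i$. This is impossible for general $G_9$. Q.E.D. for Theorem 0.2.

\end{document}
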